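\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathrm{G}_{\mathrm m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\KMW}{\mathbf{K}^{MW}}
\newcommand{\KM}{\mathbf{K}^{M}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Universal invariants of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every genus $g\geq2$ and every field of characteristic not $2$, we determine the invariants of hyperelliptic curves with values in an arbitrary strictly $\A^1$-invariant sheaf. Special cases are the rings of Witt invariants and of mod $2$ cohomological invariants of $\HH_g$. The classification extends to all tame uniform cyclic covers of the line.
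\end{abstract}

\noindent Mathematics Subject Classification: 14H10, 14F42 (primary), 11E81, 14D23 (secondary).

\noindent Keywords and Phrases: Hyperelliptic curve, cohomological invariant, Witt invariant, Milnor--Witt $K$-theory, $\A^1$-homology.

\section*{Introduction}

\emph{Notation}: throughout, $k$ is a field of characteristic not $2$ and $k_0\subset k$ is a perfect subfield, for instance the prime field. A \emph{coefficient sheaf} is a strictly $\A^1$-invariant Nisnevich sheaf $M$ of abelian groups on smooth $k_0$-schemes, and $M_{-i}$ is its $i$-th contraction. We write $\KM_i$, $\KMW_i$, $\W$ and $\I^i$ for the sheaves of unramified Milnor $K$-groups, Milnor--Witt $K$-groups, Witt rings and powers of the fundamental ideal. We put $h=1+\qf{-1}$ and $\pf{u}=\qf{u}-1$; note the sign. The kernel of an endomorphism $\phi$ of a group $A$ is $A[\phi]$. When $\alpha\cdot A$ appears as a term of a direct sum, it is part of the statement that multiplication by $\alpha$ is injective on $A$.

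\bigskip
A cohomological invariant of a moduli stack attaches a Galois cohomology class to each object over a field, compatibly with extension and specialization. The notion is due to Pirisi \cite{Pir18a}, and extends the invariants of algebraic groups studied in \cite{GMS}. For the stack $\HH_g$ of hyperelliptic curves over an algebraically closed field, the mod $p$ invariants were found by Pirisi for even $g$ \cite{Pir17} and for $g=3$ \cite{Pir18b}, and by Di Lorenzo for odd $g$ \cite{DL}. Di Lorenzo and Pirisi \cite{DLPa,DLPb} then allowed any field of characteristic not $2$, and any cycle module killed by an integer prime to the characteristic. Their answer is complete for even $g$. For odd $g$ it is an exact sequence whose last term, accounting for a possible generator of degree $g+2$, is left undetermined.

Many natural invariants of a curve, such as the trace form of its Weierstrass points, do not take values in a cycle module. Coefficient sheaves provide a common setting for cycle modules, Witt groups, Grothendieck--Witt groups and Milnor--Witt $K$-theory. We compute the group $\Inv(\HH_g,M)$ of invariants for all of them at once.

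\begin{theorem}\label{main}
Let $g\geq 2$. Put $\ell=4g+2$ if $g$ is even and $\ell=8g+4$ if $g$ is odd. There are explicit invariants $\delta,a_i,b,w,\kappa_j$ of $\HH_g$, with values in $\KMW_1/\frac{\ell}{2}h$, $\I^i$, $\I^{g+2}$, $\I^2$, $\KM_{2j+1}/3$ respectively, such that for every coefficient sheaf $M$
\begin{align*}
\Inv(\HH_g,M)={}&M(k)\oplus\delta\cdot M_{-1}(k)[\tfrac{\ell}{2}h]\oplus\bigoplus_{i=2}^{g+1}a_i\cdot M_{-i}(k)[h]\oplus b\cdot M_{-g-2}(k)[h]\\
&\oplus w\cdot M_{-2}(k)[h]\oplus\bigoplus_{j=1}^{2(g-1)/3}\kappa_j\cdot M_{-2j-1}(k)[3].
\end{align*}
The invariant $w$ occurs only if $g$ is odd. The $\kappa_j$ occur only if $\chr k=3$ and $g\equiv1\pmod 3$.
\end{theorem}

When $k=k_0$, the functor $\Inv(\HH_g,-)$ is corepresented by the zeroth $\A^1$-homology sheaf of $\HH_g$, and the theorem computes this sheaf. In genus three, in every characteristic other than $2$,
$$\mathbf{H}_0^{\A^1}(\HH_3)\simeq\Z\oplus\KMW_1/14h\oplus\I^2\oplus\I^2\oplus\I^3\oplus\I^4\oplus\I^5 .$$

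We also obtain the multiplicative structure.

\begin{theorem}\label{ring}
The ring $\Inv(\HH_g,\W)$ is a free $W(k)$-module on $1,a_1,\ldots,a_{g+1},b$, together with $w$ if $g$ is odd. Put $\rho=\pf{-1}=-2$, and $a_i=0$ for $i>g+1$. Then
$$a_ia_j=\sum_{s=0}^{\min(i,j)}\frac{(i+j-s)!}{s!\,(i-s)!\,(j-s)!}\,\rho^s a_{i+j-s},$$
$$a_ib=\tbinom{g+1}{i}\rho^ib,\quad a_iw=\tbinom{g+1}{i}\rho^iw,\quad b^2=\rho^{g+2}b,\quad w^2=\rho^2w,\quad bw=0.$$
The images of these generators under the maps $I^i\to H^i(-,\Z/2)$ are a basis over $H^\bullet(k,\Z/2)$ of the mod $2$ cohomological invariants of $\HH_g$. They satisfy the same relations with $\rho=\{-1\}$.
\end{theorem}

Taking Galois cohomology as coefficients and $g=3$, we recover the main theorem of \cite{Pir18b}, without its assumptions that $k$ is algebraically closed and that $\chr k\neq3$. The larger class of coefficients does give more information: the paper ends with two curves of genus three that are separated by a Witt invariant, but by no invariant with values in a cycle module. Theorem \ref{main} is a special case of theorem \ref{general}, which treats the stacks of cyclic covers $y^r=F(x_0,x_1)$ introduced by Arsie and Vistoli \cite{AV}. We do not treat characteristic $2$, nor coefficients that fail homotopy invariance, such as the $p$-primary Brauer group in characteristic $p$.

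Several ingredients come from earlier work. The induction which removes a double root is Pirisi's \cite{Pir17}. Di Lorenzo and Pirisi \cite{DLPa} had the idea of using the \'etale algebra of Weierstrass points, and of multiplying its top invariant by a value of the equation. The $a_i$ are combinations of Serre's Witt invariants of \'etale algebras \cite{GMS}. We replace equivariant Chow groups by Morel's theory \cite{Mor12}. A general coefficient sheaf has no projective bundle formula and no Chern classes, so the upper bound is obtained from reciprocity laws on a few planes.

The main difficulty is to construct $b$ for odd $g$, where the quotient of the curve by its involution can be a conic with no point at which to evaluate the equation. We consider instead the \'etale algebra of all ways to arrange the Weierstrass points in $g+1$ ordered pairs $(p,q)$. It carries an intrinsic square class, which for $y^2=c\prod(t-x_i)$ is $c\prod(p-q)$. We prove that the resulting trace form is divisible in the Witt ring by $g!!=1\cdot3\cdots g$, and set
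$$b=\frac1{g!!}\Tr\Big\langle c\prod(p-q)\Big\rangle-a_{g+1}+2^{g-1}w ,$$
where $w$ is the norm form of the conic. The correction by $w$ was suggested by Garrel's formula for the product of two skew-hermitian quaternionic forms \cite{Gar}.

\section{Some invariants with general coefficients}

A \emph{test scheme} is a scheme smooth and of finite type over some extension field of $k$. By passing to the limit, a coefficient sheaf can be evaluated on test schemes, on their local rings and on the henselizations of these. An \emph{invariant} $\alpha\in\Inv(\mathscr X,M)$ of a stack $\mathscr X$ over $k$ assigns an element of $M(S)$ to each isomorphism class of objects over a test scheme $S$, compatibly with pullback.

Suppose that $\mathscr X=[X/\GL_s]$ with $X$ a smooth variety. Since $\GL_s$-torsors are Zariski locally trivial,
\begin{equation}\label{equalizer}
\Inv(\mathscr X,M)=\operatorname{Eq}\big(M(X)\rightrightarrows M(X\times\GL_s)\big).
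\end{equation}
The invariants of \cite{Pir18a,DLPb} satisfy the same formula. So when $M$ is the unramified sheaf of a graded piece of a cycle module, the definitions agree.

We use the following results of Morel \cite[Ch.~2, 3, 5, 6]{Mor12}; see also \cite{Bac}. For the last one see \cite{Mor04}.

\begin{description}
\item[(M1)] If $X$ is a connected test scheme with function field $K$, then $M(X)$ embeds in $M(K)$ as the intersection of the $M(\mathcal O_{X,x})$ over the points of codimension one. Pullback to a vector bundle is bijective. Kernels, cokernels and filtered colimits of coefficient sheaves are coefficient sheaves.

\item[(M2)] For $i\geq1$ the contraction $M_{-i}$ is the coefficient sheaf $\underline{\operatorname{Hom}}(\KMW_i,M)$, and there are associative products $\KMW_j\times M_{-i}\to M_{j-i}$ for $0\leq j\leq i$. In particular the Grothendieck--Witt sheaf $\KMW_0$ acts on $M_{-i}$. Every element of $M(X\times\Gm)$ is uniquely of the form $x+[t]y$ with $x\in M(X)$, $y\in M_{-1}(X)$.

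\item[(M3)] Let $\mathcal O$ be the local ring of a test scheme at a point of codimension one, or its henselization, with uniformizer $\pi$. There is a residue $\partial^\pi:M(\operatorname{Frac}\mathcal O)\to M_{-1}(\mathcal O/\pi)$, natural in $M$, with kernel $M(\mathcal O)$, such that $\partial^\pi([\pi]x)=\bar x$ for $x\in M_{-1}(\mathcal O)$. Under an extension of such rings, the residue is multiplied by $\qf{\bar u}$ if $\pi=u\pi'$ and by $h$ if $\pi=u\pi'^2$, where $u$ is a unit and $\pi'$ is the new uniformizer. If $D=\{\pi=0\}$ is a smooth divisor of $X$, then $\partial^\pi$ sends $M(X\smallsetminus D)$ into $M_{-1}(D)$.

\item[(M4)] (Reciprocity.) Let $\alpha$ be a section of $M$ at the generic point of $\A^2_K$. Suppose that, near the origin, it has residues only along curves $\{\pi_j=0\}$ smooth at the origin. Complete each $\pi_j$ to a system of parameters $(\pi_j,s_j)$, with Jacobian $c_j\in K^*$ at the origin. Then $\sum_j\qf{c_j}\partial^{s_j}\partial^{\pi_j}\alpha=0$ in $M_{-2}(K)$. This is the equation $d\circ d=0$ in the Rost--Schmid complex.

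\item[(M5)] The rule $[u]\mapsto\pf{u}$ induces isomorphisms $\KMW_i/h\simeq\I^i$. Hence sections of $\I^j$ can be multiplied by sections of $M_{-i}[h]$ when $j\leq i$. The kernel of $\KMW_i\to\KM_i$ is $\I^{i+1}$.
\end{description}

We will use freely the identities
$$[uv]=[u]+\qf{u}[v],\quad [u^2]=h[u],\quad h\qf{u}=h,\quad h^2=2h,\quad h[u][u]=0,$$
and, in the Witt ring, $\qf{u}\pf{u}=-\pf{u}$, $\pf{u}^2=-2\pf{u}$ and $2\pf{2}=0$.

\bigskip
Let $E$ be an \'etale algebra of degree $m$ over a field $K$, with trace form $q_E$. Write $\qf{2}q_E=\qf{c_1,\ldots,c_m}$, and define $a_i(E)\in I^i(K)$ by
$$a_E(z)=\sum_i a_i(E)z^i=(1+\pf{2}z)^m\prod_{j=1}^m(1+\pf{c_j}z).$$
The last product equals $\sum_j\lambda^j(\qf{2}q_E)z^j(1-z)^{m-j}$. So it is independent of the diagonalization and makes sense in families, and $a_i$ is an invariant with values in $\I^i$. Since $(1+\pf{2}z)^2=1$, we have
\begin{equation}\label{mult}
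a_{E\times E'}=a_Ea_{E'},\qquad a_K=1,\qquad a_{K[\sqrt e]}=1+\pf{e}z .
\end{equation}
By a theorem of Serre \cite[\S29]{GMS}, a Witt invariant of \'etale algebras that vanishes on all products of algebras of degree at most two is zero. Thus (\ref{mult}) implies
\begin{equation}\label{serre}
a_i(E)=0\ \text{ for } i>m/2,\qquad a_E(1)=\qf{\operatorname{disc}E},\qquad a_E(z)a_E(z')=a_E(z+z'-2zz').
\end{equation}
In particular, if $m=2n$ and $E$ has $K$ as a factor, then $a_n(E)=0$.

\bigskip
Let $C_m\subset\A^m$ be the variety of monic separable polynomials $f(t)$ of degree $m$. It carries the discriminant $\Delta$, with $\Delta=1$ for $m\leq1$, and the classes $a_i$ of the algebra of roots. We compute $M(C_m)$ under the following hypothesis, which passes to contractions:
\begin{equation}\tag{$*$}
\chr k\neq3,\ \text{ or $M$ is a sheaf of $\Z[1/3]$-modules.}
\end{equation}
For $m\geq2$ consider the map
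$$\mu:\A^2\times C_{m-2}\to\A^m,\qquad (\varepsilon,u,f_1)\mapsto\big((t-u)^2-\varepsilon\big)f_1(t),$$
and for $\alpha\in M(C_m)$ put $\partial\alpha=\partial^\varepsilon(\mu^*\alpha)$.

\begin{lemma}\label{residue}
Assume $(*)$. Then $\partial\alpha$ is independent of $u$, and the sequence
$$0\to M(k)\to M(C_m)\xrightarrow{\partial}M_{-1}(C_{m-2})$$
is exact. If $m\geq4$, then $h\,\partial\partial\alpha=0$.
\end{lemma}

\begin{proof}
Where the two factors are coprime, $\mu$ is \'etale and the discriminant pulls back to a unit times $\varepsilon$. The divisor $\{\varepsilon=0\}$ maps birationally to the discriminant hypersurface. So $\psi=\partial\alpha$ is a section of $M_{-1}$ over the complement in $\A^1\times C_{m-2}$ of $Z=\{f_1(u)=0\}$. It vanishes exactly when $\alpha\in M(\A^m)=M(k)$. By (M1), the first claim follows once we show that the residue $\tau$ of $\psi$ along $Z$ is zero.

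We may assume $m\geq3$. At the generic point of $Z$ we have $f_1=(t-u)f_2$. Let $K=k(u,f_2)$ be its residue field and put $T=t-u$. Pull $\alpha$ back to $\A^2_K$ by
$$(s,\varepsilon)\mapsto(T^2-\varepsilon)(T-s)f_2 .$$
Near the origin the discriminant is a unit times $\varepsilon(\varepsilon-s^2)^2$. By (M3), the residue along $\varepsilon=0$ is $\psi(u,(T-s)f_2)$, and the residue along $\varepsilon=s^2$ is $h\psi(u+s,(T+s)f_2)$. In both cases the argument of $\psi$ is a curve which at $s=0$ meets $Z$ transversally in its generic point. So (M4) gives $(\qf{c}+h)\tau=0$ for some $c\in K^*$. Multiplying by $\qf{c}$ we obtain
$$(1+h)\tau=0,\qquad\text{hence}\qquad 3\tau=(3-h)(1+h)\tau=0 .$$
This suffices if $3$ is invertible on $M$. If $\chr k\neq3$, we also pull back by
$$(s,\varepsilon)\mapsto(T^3-3s^2T+2\varepsilon)f_2 .$$
Now the discriminant is a unit times $(\varepsilon-s^3)(\varepsilon+s^3)$. On $\varepsilon=\pm s^3$ the polynomial is $(T\mp s)^2(T\pm2s)f_2$, and these curves again meet $Z$ transversally. The residues along them are pullbacks of $\psi$ multiplied by forms of rank one, and such forms disappear after multiplication by $h$. Thus (M4), multiplied by $h$, gives $2h\tau=0$. As $\tau=-h\tau$, we get $2\tau=0$, and so $\tau=0$.

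For the last claim, pull $\alpha$ back to the plane over $k(u_1,u_2,f_2)$, with $f_2$ generic of degree $m-4$, by
$$(\varepsilon_1,\varepsilon_2)\mapsto\big((t-u_1)^2-\varepsilon_1\big)\big((t-u_2)^2-\varepsilon_2\big)f_2 .$$
Both iterated residues equal $(\partial\partial\alpha)(f_2)$, and the two Jacobians are $1$ and $-1$. Apply (M4).
\end{proof}

\begin{corollary}\label{splitting}
Assume $(*)$. An element of $M(C_{2n})$ that vanishes at the generic product $\prod_{j=1}^n((t-u_j)^2-e_j)$ is zero.
\end{corollary}

\begin{proof}
Its image under $\partial$ has the same property, so is zero by induction on $n$. The element is therefore constant, and hence zero.
\end{proof}

\begin{proposition}\label{monic}
Assume $(*)$, and let $m\geq2$, $n=\lfloor m/2\rfloor$. Then
$$M(C_m)=M(k)\oplus[\Delta]\cdot M_{-1}(k)\oplus\bigoplus_{i=2}^na_i\cdot M_{-i}(k)[h].$$
\end{proposition}

\begin{proof}
Let $J=\sum_{i=2}^n a_iM_{-i}(k)[h]$. The pullback $\mu^*\Delta$ is $\varepsilon\Delta(f_1)$ times the square of a function invertible at the generic point of $\{\varepsilon=0\}$. From this and (\ref{mult}) we get
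$$\partial([\Delta]x)=\qf{\Delta}x,\qquad\partial(a_ix)=a_{i-1}x .$$

Let $\alpha\in M(C_m)$. Since $C_0$ and $C_1$ are affine spaces, $\partial^n\alpha$ is constant. Suppose that $\partial^j\alpha=x$ is constant for some $j\geq2$. By lemma \ref{residue} we have $hx=0$. Then $\partial^j(\alpha-a_jx)=0$, so $\partial^{j-1}(\alpha-a_jx)$ is constant. Descending on $j$, we find $\alpha'\in J$ such that $\partial(\alpha-\alpha')$ is constant.

Let $\sigma(\alpha)$ be the value of $\partial\alpha$ at the generic product of linear factors. The map $\sigma$ kills $M(k)+J$, so the constant just found is $\sigma(\alpha)$. Therefore $\sigma$ takes values in $M_{-1}(k)$ and its kernel is exactly $M(k)+J$. Moreover $\sigma([\Delta]x)=x$. Finally, applying $\partial^j$ to a relation $x_0+\sum_{i=2}^ja_ix_i=0$ gives $x_j=0$, so the sum is direct.
\end{proof}

\section{Preliminaries on cyclic covers}

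Fix integers $r\geq2$ and $d\geq1$, with $r$ invertible in $k$ and $rd\geq3$. Put
$$m=rd,\qquad n=\lfloor m/2\rfloor,\qquad d_0=\gcd(2,d),\qquad\ell=d_0r(m-1).$$
The number $\ell$ is even. Let $\HH=\HH(r,d)$ be the stack of triples $(P,L,F)$, where $P\to S$ is a family of smooth conics, $L$ is a line bundle of relative degree $d$, and $F$ is a section of $L^{\otimes r}$ whose zero scheme is \'etale of degree $m$ over $S$. Such a triple is the same as a smooth uniform cyclic cover $y^r=F$ of $P$. Let $U_m\subset\A^{m+1}$ be the variety of binary forms of degree $m$ with nonzero discriminant.

\begin{theorem}[{Arsie--Vistoli \cite[\S\S3--4]{AV}}]
We have $\HH(2,g+1)\simeq\HH_g$ and $\HH(r,d)\simeq[U_m/(\GL_2/\mu_d)]$. The group $\GL_2/\mu_d$ is isomorphic to $\GL_2$ for odd $d$, and to $\mathrm{PGL}_2\times\Gm$ for even $d$.
\end{theorem}

An object over a field is \emph{split} if it comes from $U_m$, or equivalently if $P$ has a rational point. For odd $d$ every object is split. The group $\Gamma=\GL_2\times\Gm$ acts on $U_m$ by $F\mapsto\lambda^rF\circ A$. Two forms define isomorphic objects Zariski locally exactly when they differ Zariski locally by this action. So invariants of $\HH$ restrict to the subgroup $M(U_m)^\Gamma$ of elements whose two pullbacks to $\Gamma\times U_m$ agree.

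We can already define most of our invariants. The zero scheme of $F$ gives $a_i\in\Inv(\HH,\I^i)$. Next, we have
$$\Delta(\lambda^rF\circ A)=\chi^\ell\Delta(F),\qquad\chi=\lambda^{2/d_0}(\det A)^{d/d_0},$$
and $\det^{d/d_0}$ is a character of $\GL_2/\mu_d$. So the discriminant of an object is, Zariski locally, a unit well defined up to $\ell$-th powers. Since $[u^\ell\Delta]=[\Delta]+\frac\ell2h[u]$, we obtain an invariant
$$\delta=[\Delta]\in\Inv(\HH,\KMW_1/\tfrac\ell2h).$$
Finally, $w\in\Inv(\HH,\I^2)$ is the norm form of the quaternion algebra of $P$. It vanishes on split objects. For the conic $P_{u,v}$ with equation $uX^2+vY^2=Z^2$ we have $w=\pf{u}\pf{v}$. If $P$ has a point over $K[\sqrt e]$, then $w$ is a multiple of $\pf{e}$, and so $\pf{e}w=-2w$.

Let $c$ denote the leading coefficient $F(1,0)$ of a form. The next lemma is the Witt version of a construction in \cite{DLPa}.

\begin{lemma}\label{B0}
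Let $m=2n$. The class $B_0=\qf{c}a_n$ extends to an element of $\W(U_m)$, and $B_0(\lambda F\circ A)=\qf{\lambda}B_0(F)$. In particular $b_0=B_0-a_n=\pf{c}a_n$ lies in $\I^{n+1}(U_m)$.
\end{lemma}

\begin{proof}
Consider $\qf{F(v)}a_n(F)$ for $(F,v)\in U_m\times\A^2$. Its residue along the divisor $F(v)=0$ is the restriction of $a_n$, which vanishes because $F$ has a rational zero there. So the class lies in $\W(U_m\times\A^2)=\W(U_m)$. It is thus independent of $v$, and all the claims follow.
\end{proof}

\begin{proposition}\label{forms}
Assume $(*)$. Then
$$M(U_m)^\Gamma=M(k)\oplus[\Delta]\cdot M_{-1}(k)[\tfrac\ell2h]\oplus\bigoplus_{i=2}^na_i\cdot M_{-i}(k)[h]\oplus b_0\cdot M_{-n-1}(k)[h],$$
where the last term occurs only if $r$ is even.
\end{proposition}

\begin{proof}
We first compute $M(U_m)$. The classes of proposition \ref{monic} extend to $U_m$, so restriction to $C_m=\{c=1\}$ is split surjective. On the open subset $\{c\neq0\}=\Gm\times C_m$, an element of the kernel has the form
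$$\alpha(cf)=[c]\Big(y_0+[\Delta(f)]y_1+\sum_{i=2}^na_i(f)y_i\Big),$$
with unique $y_i\in M_{-i-1}(k)$, and $hy_i=0$ for $i\geq2$.

Evaluate $\alpha$ on the family $F(t,1)=(st+1)f_1(t)$, with $f_1$ generic in $C_{m-1}$. This family stays in $U_m$ at $s=0$. Here $c=s$ and $f=(t+1/s)f_1$. So $a_i(f)=a_i(f_1)$, and $\Delta(f)=\Delta(f_1)(v/s^{m-1})^2$ for a polynomial $v(s)$ with $v(0)=1$. Since $h[s][s]=0$, the vanishing of the residue at $s=0$ reads
$$y_0+[\Delta(f_1)]y_1+\sum_{2\leq i\leq(m-1)/2}a_i(f_1)y_i=0 .$$
By proposition \ref{monic} for $C_{m-1}$, we get $y_i=0$ for $i\leq(m-1)/2$. So the kernel is zero for odd $m$. For even $m$ it is $b_0\cdot M_{-n-1}(k)[h]$, by lemma \ref{B0}.

An element $x_0+[\Delta]x_1+\sum a_ix_i+b_0y$ is $\Gamma$-invariant exactly when
$$\tfrac\ell2h[\chi]x_1+(\pf{\lambda^r}B_0)y=0\quad\text{on }\Gamma\times U_m;$$
the terms in $y$ are absent for odd $m$. Take for $F$ the generic product of linear forms, at which $B_0=0$, and restrict to a one-parameter subgroup on which $\chi$ is the identity. This gives $\frac\ell2hx_1=0$. If $r$ is even, there is no further condition. If $r$ is odd, restriction to monic forms gives $[\lambda]a_ny=0$, and so $y=0$.
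\end{proof}

To handle the objects that are not split we single out one of them. Let $d$ be even, so that $m=2n$ and $n\geq2$. Over $k(u,v,\lambda_3,\ldots,\lambda_n)$ define
$$\xi=\Big(P_{u,v},\ \mathcal O_{\mathbb P^2}(d/2)|_{P_{u,v}},\ XY\prod_{j=3}^n(Y-\lambda_jZ)\Big).$$
Its algebra of zeros is a product of quadratic algebras, with discriminants $e_1=v$, $e_2=u$, $e_3,\ldots,e_n$. Each of them splits the conic. So by (\ref{mult}) we have, at $\xi$,
\begin{equation}\label{atxi}
a_n=(-2)^{n-2}w,\qquad a_iw=\tbinom ni(-2)^iw .
\end{equation}

\begin{proposition}\label{kernel}
Let $d$ be even, and let $M$ be any coefficient sheaf. The kernel of $\Inv(\HH,M)\to M(U_m)$ is $w\cdot M_{-2}(k)[h]$, and $wx$ is nonzero at $\xi$ whenever $x\neq0$. In particular, an invariant which vanishes on $U_m$ and at $\xi$ is zero.
\end{proposition}

\begin{proof}
Consider the family $P_{u,v}$ over $S=\Gm^2$, with relative tangent bundle $\mathcal T$. Let $V\to S$ be the vector bundle of sections of $\mathcal T^{\otimes n}$, and let $U\subset V$ be the open set of sections with \'etale zero scheme. Taking $L=\mathcal T^{\otimes d/2}$ gives a map $U\to\HH$, and every object over a field lifts to $U$.

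Let $\alpha$ lie in the kernel. At the generic point of the divisor $V\smallsetminus U$ the section has exactly one multiple geometric zero. That zero is defined over a purely inseparable extension, which has odd degree, so the conic has a rational point. By Hensel's lemma the object is split over the fraction field of the henselized local ring. Thus $\alpha$ vanishes over this field, and has no residue along the divisor. It follows that $\alpha|_U$ comes from an element $\alpha'$ of $M(V)=M(S)$.

The conic has a point if $u=1$, if $v=1$, and after the substitution $u\mapsto u^2$. The fibres of $U\to S$ are dense in affine spaces, so $\alpha'$ vanishes in each of these cases. By (M2), the first two cases give $\alpha'=[u][v]x$ with $x\in M_{-2}(k)$, and the third gives $hx=0$. Hence $\alpha-wx$ vanishes on $U$, so on all objects over fields, and is zero by (M1). Finally, the value of $wx$ at $\xi$ is $[u][v]x$, which determines $x$.
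\end{proof}

\section{The invariants of $\HH_g$}

We continue to work with $\HH=\HH(r,d)$. Three steps remain.
\begin{enumerate}
\item In lemma \ref{matching} and proposition \ref{top} we extend $b_0$ to an invariant of $\HH$ when $r$ is even.
\item In lemma \ref{ordered} and proposition \ref{three} we treat $3$-local coefficients in characteristic $3$, where $(*)$ fails.
\item In theorem \ref{general} we combine the two cases. We then deduce theorems \ref{main} and \ref{ring}.
\end{enumerate}

Suppose first that $r$ and $d$ are both even, so that $n$ is even. Let $(P,L,F)$ be an object over $S$, and let $\mathcal T$ be the relative tangent bundle of $P$. Locally on $S$ there is an isomorphism $L\simeq\mathcal T^{\otimes d/2}$, unique up to a unit. It makes $F$ a section of $\mathcal T^{\otimes n}$, well defined up to the square of a unit.

For distinct points $p,q$ of $P$, let $\theta_{p,q}$ be the vector field which vanishes at $p$ and $q$ and has derivative $1$ at $p$. In an affine coordinate,
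$$\theta_{p,q}=\frac{(t-p)(t-q)}{p-q}\,\frac{d}{dt}.$$
A \emph{matching} is a set of $n$ ordered pairs $(p,q)$ in which each zero of $F$ appears once. Matchings form a finite \'etale scheme $R\to S$. The equation $F=\nu\prod\theta_{p,q}$ defines a unit $\nu$ on $R$, and we let
$$\Theta=\Tr_{R/S}\qf{\nu}$$
be the class of the form $x\mapsto\Tr(\nu x^2)$. It is independent of the choices, so $\Theta\in\Inv(\HH,\W)$. For a binary form with $c\neq0$ we have $\nu=c\prod(p-q)$.

We will use the following \emph{cancellation rule}. If a Galois-stable set of matchings has a Galois-equivariant involution that changes the sign of $\nu$, then it contributes zero to $\Theta$. Indeed, the involution has no fixed point and so defines an \'etale double cover. The trace of $\qf\nu$ along this cover is a binary form with isotropic vector $1$, and is therefore hyperbolic.

\begin{lemma}\label{matching}
Let $r$ and $d$ be even, and put $N=1\cdot3\cdots(n-1)$. Then $\Theta=NB_0$ on $U_m$, and $\Theta(\xi)=0$.
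\end{lemma}

\begin{proof}
Both $\Theta$ and $B_0$ are multiplied by $\qf\lambda$ when $F$ is multiplied by $\lambda$, so we may compare them on $C_m$. The sheaf $\W$ satisfies $(*)$, since in characteristic $3$ it is killed by $4$. By corollary \ref{splitting} it is enough to show that $\Theta=N\prod\pf{e_j}$ at the polynomial $\prod_{j=1}^n((t-u_j)^2-e_j)$ over $K=k(u_1,\ldots,u_n,e_1,\ldots,e_n)$.

Send each root to the index of its quadratic factor. A matching then defines an unoriented multigraph on $\{1,\ldots,n\}$ in which every vertex has degree two. This multigraph is unchanged by the Galois action. We group the matchings according to their multigraph. If the multigraph has a loop, or an edge of multiplicity one, fix such an edge. Reversing the corresponding ordered pair is an involution to which the cancellation rule applies.

The remaining multigraphs are unions of $n/2$ disjoint double edges, and there are $N$ of them. For each one, the set of matchings and the unit $\nu$ decompose as products over the double edges. So it suffices to prove that a double edge contributes $\pf{e}\pf{e'}$, where its two ends have roots $p,p'\in K(\sqrt e)$ and $q,q'\in K(\sqrt{e'})$.

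Put $K'=K(\sqrt{ee'})$, $K''=K'(\sqrt e)$ and
$$\nu_0=(p-q)(p'-q')=\mathrm{N}_{K''/K'}(p-q).$$
The eight matchings over the double edge fall into three orbits. The orbits of $\{(p,q),(p',q')\}$ and of $\{(q,p),(q',p')\}$ have field $K'$ and unit $\nu_0$. The orbit of $\{(p,q),(q',p')\}$ has field $K''$ and unit $-\nu_0$. Hence the contribution is
$$\Tr_{K'/K}\big(\qf{\nu_0}(2-\qf{2}\qf{1,e})\big)=-\Tr_{K'/K}\big(\qf{2\nu_0}\pf{e}\big),$$
where we used $2=2\qf2$. As $\nu_0$ is a norm from $K'(\sqrt e)$, we have $\qf{\nu_0}\pf{e}=\pf{e}$. Since $\Tr_{K'/K}\qf{2}=\qf{1,ee'}$, the contribution is
$$-\pf{e}(1+\qf{ee'})=-\pf{e}(1-\qf{e'})=\pf{e}\pf{e'}.$$

For the second claim, consider the involution $X\mapsto-X$ of $P_{u,v}$. Its natural action on $\mathcal T\simeq\mathcal O_{\mathbb P^2}(1)|_{P_{u,v}}$ agrees with the linear action up to a sign. As $n$ is even, it sends the section $F$ of $\xi$ to $-F$. It therefore permutes the matchings and changes the sign of $\nu$. By the cancellation rule, $\Theta(\xi)=0$.
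\end{proof}

\begin{proposition}\label{top}
Let $r$ be even. There is a unique $b\in\Inv(\HH,\I^{n+1})$ which restricts to $b_0$ on $U_m$ and, if $d$ is even, vanishes at $\xi$. For even $d$ it is
$$b=\Theta/N-a_n+2^{n-2}w .$$
\end{proposition}

\begin{proof}
If $d$ is odd, every object comes Zariski locally from $U_m$. The class $b_0$ is $\Gamma$-invariant by lemma \ref{B0}, so it descends uniquely.

Let $d$ be even. Uniqueness follows from proposition \ref{kernel}. The same proposition gives $w\Theta=0$, because this product vanishes on $U_m$ and at $\xi$.

Take an object over a field $K$, and an ordering of $K$. If the object is split over the real closure, the signature of $\Theta$ is divisible by $N$, by lemma \ref{matching}. Otherwise $w$ has signature $4$, and so $\Theta$ has signature $0$. Now the total signature map, from $W(K)$ to the continuous integer-valued functions on the space of orderings, has $2$-primary torsion kernel and cokernel \cite[Ch.~VIII]{Lam}. This includes the case in which $K$ has no orderings. Since $N$ is odd, multiplication by $N$ is injective on $W(K)$, and $\Theta\in N\cdot W(K)$.

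So $B=\Theta/N$ is defined over every field. For an object over a test scheme, the residues of the generic value of $B$ are killed by $N$, and hence vanish. The resulting sections commute with pullback, again because multiplication by $N$ is injective. Thus $B\in\Inv(\HH,\W)$.

The Witt invariant $b=B-a_n+2^{n-2}w$ restricts to $b_0$ on $U_m$, and it vanishes at $\xi$ by lemma \ref{matching} and (\ref{atxi}). By proposition \ref{kernel}, its image in $\Inv(\HH,\W/\I^{n+1})$ is zero. Hence $b$ takes values in $\I^{n+1}$.
\end{proof}

\bigskip
We turn to the second step. Until the end of the proof of proposition \ref{three}, assume that $\chr k=3$ and that $M$ is a sheaf of $\Z_{(3)}$-modules. Witt groups are killed by $4$, so by (M5) the products of (M2) factor through $\KM_j\otimes\Z_{(3)}$. In particular $h=2$ is invertible. Let $Q_m\subset\A^m$ be the space of $m$-tuples of distinct points $x_1,\ldots,x_m$. It is an $S_m$-torsor over $C_m$.

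\begin{lemma}\label{ordered}
The pullback $\Inv(\HH,M)\to M(Q_m)^{S_m}$ is injective. The elements of its image have no residue along $x_m=\infty$.
\end{lemma}

\begin{proof}
Restriction to $U_m$ is injective; for even $d$ this is proposition \ref{kernel}. On $\Gm\times C_m$ write an invariant as $x+[c]y$. Invariance under $c\mapsto\lambda^rc$ gives $ry=0$, so $y=0$. Thus an invariant is determined by its restriction to $C_m$ and is unchanged by scaling $F$. Its pullback to $Q_m$ is therefore its value at $(1-t/x_m)\prod_{i<m}(t-x_i)$, which is unramified along $x_m=\infty$.

It remains to show that $M(C_m)\to M(Q_m)$ is injective. For a field $K\supset k$ and a finite set $D\subset K$, let $C_m(D)$ and $Q_m(D)$ be the open subsets over $K$ where no root lies in $D$. We show by induction on $m$ that $M(C_m(D))\to M(Q_m(D))$ is injective for all $M$, $K$ and $D$. This is clear for $m\leq1$.

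Let $\alpha$ lie in the kernel. Its residue along a hyperplane $f(x)=0$, $x\in D$, is a section of $M_{-1}$ over $C_{m-1}(D)$. Its residue along the discriminant gives a section of $M_{-1}$ over $C_{m-2}(D\cup\{u\})$, with base field $K(u)$, where $u$ is the double root. The map $\A^m\to\A^m$ from roots to coefficients has ramification index $1$ along $x_m=x$ and $2$ along $x_{m-1}=x_m$. As $h$ is invertible, (M3) shows that these residues vanish on the ordered covers. By induction they are zero. So $\alpha$ is constant, and hence zero.
\end{proof}

Let $\Lambda_m$ be the integral cohomology ring of the complex configuration space $Q_m(\mathbb C)$. By Arnold \cite{Arn}, it is the exterior algebra on classes $\omega_{ij}=\omega_{ji}$ of degree one, modulo the relations
$$\omega_{ij}\omega_{jl}+\omega_{jl}\omega_{li}+\omega_{li}\omega_{ij}=0,$$
and $\Lambda_m=\Lambda_{m-1}\oplus\bigoplus_{j<m}\omega_{jm}\cdot\Lambda_{m-1}$. The symbols $\{x_i-x_j\}$ satisfy these relations in $\KM_*\otimes\Z_{(3)}$, by the Steinberg relation. Taking residues along the sections $x_m=x_j$ of $\A^1\times Q_{m-1}$ shows that
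$$M(Q_m)=M(Q_{m-1})\oplus\bigoplus_{j<m}\{x_m-x_j\}\cdot M_{-1}(Q_{m-1}).$$
By induction, $\omega_{ij}\mapsto\{x_i-x_j\}$ gives an $S_m$-equivariant isomorphism
\begin{equation}\label{arnold}
M(Q_m)=\bigoplus_i\Lambda_m^i\otimes M_{-i}(k)=\bigoplus_i\operatorname{Hom}\big(H_i(Q_m(\mathbb C)),M_{-i}(k)\big).
\end{equation}

The element $\varphi_{ijl}=(\omega_{ij}+\omega_{il})\omega_{jl}$ is symmetric in $j,l$, and Arnold's relation gives $\varphi_{ijl}-\varphi_{jli}=-3\omega_{jl}\omega_{li}$. So modulo $3$ it depends only on the set $\{i,j,l\}$. Define $S_m$-invariant elements of $\Lambda_m/3$ by
$$\gamma_j=\sum\varphi_{T_1}\cdots\varphi_{T_j},\qquad\kappa_j=\sum\omega_D\,\varphi_{T_1}\cdots\varphi_{T_j}.$$
The sums run over the sets $\{T_1,\ldots,T_j\}$ of disjoint three-element subsets of $\{1,\ldots,m\}$ and, for $\kappa_j$, over the two-element subsets $D$ disjoint from these. We regard $\kappa_0=\sum\omega_D$ as an integral class.

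Arnold's presentation shows that $\Lambda_m$ is a direct sum indexed by the partitions of $\{1,\ldots,m\}$, the summand of a partition being the tensor product of the top degree parts of the algebras of its blocks. Distinct terms of our sums lie in distinct summands, and $\varphi_{123}\neq0$ in $\Lambda_3/3$. Hence $\gamma_j\neq0$ if $3j\leq m$, and $\kappa_j\neq0$ if $3j+2\leq m$.

\begin{proposition}\label{three}
If $m\equiv1\pmod3$, then $\kappa_j$ is the pullback of an invariant $\kappa_j\in\Inv(\HH,\KM_{2j+1}/3)$. For every $m$ we have
$$\Inv(\HH,M)=M(k)\oplus\delta\cdot M_{-1}(k)[\ell]\oplus\bigoplus_{j=1}^{(m-4)/3}\kappa_j\cdot M_{-2j-1}(k)[3],$$
where the last sum occurs only if $m\equiv1\pmod 3$.
\end{proposition}

\begin{proof}
By a theorem of F.~Cohen \cite{Coh}, the groups $H_*(Q_m(\mathbb C))$ form the operad of graded commutative algebras with a Poisson bracket of degree one. So the sum over $m$ of the coinvariants $H_*(Q_m(\mathbb C),\Z_{(3)})_{S_m}$ is such an algebra, generated by the class $x$ of one point. Put $y=[x,x]$ and $z=[x,y]$. Graded symmetry gives $y^2=0$ and $[y,y]=0$. The Jacobi identity gives $3z=0$ and $2[x,z]=[y,y]=0$. The algebra is therefore spanned by the monomials $x^az^j$ and $x^ayz^j$.

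For fixed $m$, the coinvariants of degree $i\geq2$ thus have order at most $3$. They vanish unless $i=2j$ with $3j\leq m$, or $i=2j+1$ with $3j+2\leq m$. In those cases $\gamma_j$, respectively $\kappa_j$, is a nonzero map from them to $\Z/3$, and so an isomorphism. In degree one, $S_m$ permutes the basis $\omega_D$ transitively. From (\ref{arnold}) we get
\begin{align*}
M(Q_m)^{S_m}={}&M(k)\oplus\kappa_0\cdot M_{-1}(k)\oplus\bigoplus_{1\leq j\leq m/3}\gamma_j\cdot M_{-2j}(k)[3]\\
&\oplus\bigoplus_{1\leq j\leq(m-2)/3}\kappa_j\cdot M_{-2j-1}(k)[3].
\end{align*}

To compute a residue along $x_m=\infty$, with uniformizer $1/x_m$, we replace every $\omega_{im}$ by $\omega=\{x_m\}$ and take minus the coefficient of $\omega$. In this process $\varphi_{mil}$ becomes $2\omega\omega_{il}$. The terms of $\kappa_j$ in which $m$ belongs to a triple produce products $\omega_D\omega_{D'}$ in both orders, and these cancel. The terms with $m\in D$ give $(m-1-3j)\omega\gamma_j$. So for $j\geq1$ the residues are
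$$\kappa_0\mapsto-(m-1),\qquad\gamma_j\mapsto\kappa_{j-1},\qquad\kappa_j\mapsto-(m-1)\gamma_j .$$
The classes $1,\kappa_{j-1},\gamma_j$ on the right live on $Q_{m-1}$. They have distinct degrees, and they are nonzero modulo $3$ in the ranges that occur. Hence the elements without residue form the subgroup
$$M(k)\oplus\kappa_0\cdot M_{-1}(k)[m-1],$$
together with the terms in $\kappa_j$, $1\leq j\leq(m-4)/3$, if $m\equiv1\pmod3$. Now $\delta$ pulls back to $2\kappa_0$, and $\ell/(m-1)$ is prime to $3$. By lemma \ref{ordered}, only the first assertion remains to be proved.

Let $m\equiv1\pmod3$. By the computation above and by symmetry, $\kappa_j$ extends to a section of $\KM_{2j+1}/3$ on the space of $m$-tuples of distinct points of $\mathbb P^1$. By homotopy invariance this section is invariant under both groups of elementary matrices, and hence under $\mathrm{SL}_2$. The sheaf $\KM_{2j+1}/3$ is the sheaf of logarithmic differential forms of degree $2j+1$, and so satisfies \'etale descent \cite{BK,GS}. The section is therefore invariant under $\mathrm{PGL}_2\times S_m$. Given an object of $\HH$, choose \'etale locally an isomorphism $P\simeq\mathbb P^1$ and a numbering of the zeros of $F$. The resulting pullbacks of $\kappa_j$ glue, and define the required invariant.
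\end{proof}

We now drop all restrictions on $M$ and on the characteristic, other than $\chr k\nmid2r$. In characteristic $3$ we have $\KMW_i/3=\KM_i/3$ by (M5), so $\kappa_j$ can be multiplied by $M_{-2j-1}(k)[3]$ for any $M$.

\begin{theorem}\label{general}
Let $r\geq2$ and $m=rd\geq3$, with $2r$ invertible in $k$. Put $n=\lfloor m/2\rfloor$ and $\ell=\gcd(2,d)\,r(m-1)$. For every coefficient sheaf $M$,
\begin{align*}
\Inv(\HH(r,d),M)={}&M(k)\oplus\delta\cdot M_{-1}(k)[\tfrac\ell2h]\oplus\bigoplus_{i=2}^na_i\cdot M_{-i}(k)[h]\\
&\oplus b\cdot M_{-n-1}(k)[h]\oplus w\cdot M_{-2}(k)[h]\oplus\bigoplus_{j=1}^{(m-4)/3}\kappa_j\cdot M_{-2j-1}(k)[3].
\end{align*}
Here $b$ occurs only if $r$ is even, $w$ only if $d$ is even, and the $\kappa_j$ only if $\chr k=3$ and $m\equiv1\pmod3$.
\end{theorem}

\begin{proof}
Assume $(*)$, so that the terms in $\kappa_j$ are absent or zero. By propositions \ref{forms} and \ref{top}, the direct sum of the terms not involving $w$ maps isomorphically onto $M(U_m)^\Gamma$. The kernel of $\Inv(\HH,M)\to M(U_m)^\Gamma$ is zero for odd $d$, and is the term in $w$ for even $d$, by proposition \ref{kernel}. This proves the theorem under $(*)$.

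Now let $\chr k=3$, and consider the natural map from the direct sum to $\Inv(\HH,M)$. Both sides commute with localization of $M$; for the target this follows from (\ref{equalizer}). The map is bijective after tensoring with $\Z[1/3]$, by the first part. It is bijective after tensoring with $\Z_{(3)}$, by proposition \ref{three}. Hence it is bijective.
\end{proof}

Theorem \ref{main} is the case $r=2$, $d=g+1$.

\begin{proof}[Proof of theorem \ref{ring}]
Here $n=g+1$. We have $\W_{-i}=\W$, the element $h$ acts as zero, and the products of (M5) are those of the Witt ring. So theorem \ref{main} gives the basis $1,\pf\Delta,a_2,\ldots,a_n,b$, together with $w$ for odd $g$. By (\ref{serre}), the difference $\pf\Delta-(a_1+\cdots+a_n)$ vanishes on $U_m$. It is therefore zero for even $g$, and lies in $W(k)w$ for odd $g$. So we may replace $\pf\Delta$ by $a_1$ in the basis.

The formula for $a_ia_j$ is the last identity of (\ref{serre}). In particular $a_ia_n=\binom ni\rho^ia_n$. The other relations hold on $U_m$, where $w=0$ and $b=\pf{c}a_n$. For odd $g$ they also hold at $\xi$, by (\ref{atxi}) and because $b(\xi)=0$ and $w(\xi)=\pf{u}\pf{v}$. By proposition \ref{kernel} they hold on $\HH_g$.

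For the sheaves of unramified cohomology with coefficients in $\Z/2$, contraction lowers the degree by one and $h$ acts as zero. The products of (M5) are cup products with the images under $I^i\to H^i(-,\Z/2)$. The argument above then gives the stated basis. Each relation is homogeneous when $\rho$ has degree one, so it passes to the graded ring $\bigoplus I^i/I^{i+1}$, and from there to cohomology.
\end{proof}

We finish with the example announced in the introduction. Let $k=\mathbb C$ and $K=\mathbb C(u,v,z)(\!(s)\!)$. Consider the two curves of genus three
$$y^2=\prod_{j=1}^4\big((t-j)^2-s^{14}e_j\big),\qquad (e_j)=\Big(1,u,v,\frac1{uv}\Big)\ \text{ or }\ \Big(z,\frac uz,vz,\frac1{uvz}\Big).$$
For both curves $w=b=0$. Also $\delta=0$, since $\prod e_j=1$ makes the discriminant a $28$-th power. For both, the sum of the images of the $a_i$ in $K^M_*(K)/2$ is $\prod(1+\{e_j\})=1+\{u,v\}$. The products on a cycle module factor through Milnor $K$-theory. So by theorem \ref{main}, no invariant with values in a cycle module distinguishes the two curves. However, $a_1+4$ equals $\qf{1,u,v,uv}$ for the first curve and $\qf{z}\qf{1,u,v,uv}$ for the second, and these are different elements of $W(K)$.

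\end{document}
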